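\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ree}{\mathrm{Re}\,}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of a bound on Whittaker functions for $\mathrm{GL}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Felber and T\'oth for the
Jacquet--Whittaker function on $\mathrm{GL}_n(\R)$ with tempered, well-spaced
parameters. It passes from Stade's $L^2$ formula to a pointwise bound by the
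mean value inequality and the maximum principle, with no Bessel functions and
no induction. It also lowers the exponent by $(n-1)/6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This note concerns the size of the spherical Jacquet--Whittaker function
$\W_\mu$ on $\mathrm{GL}_n(\R)$. Its Langlands parameters are taken to be
tempered,
\begin{equation}\label{eq:tempered}
\mu=(\mu_1,\dots,\mu_n)\in(i\R)^n,\qquad \mu_1+\dots+\mu_n=0,
\end{equation}
and well-spaced: for a fixed $c>0$,
\begin{equation}\label{eq:spaced}
|\mu_j-\mu_k|\geq cT_\mu\quad(j\neq k),\qquad\text{where}\quad
T_\mu:=\max(2,|\mu_1|,\dots,|\mu_n|).
\end{equation}
All implied constants may depend on $n$ and $c$.

We use the normalization of \cite{BHM20,FT26}. Put $\rho_j=(n+1)/2-j$. If
$g=utk$ with $u$ in the upper unipotent group $\mathrm U_n(\R)$, with
$t=\diag(t_1,\dots,t_n)$ positive and with $k\in\mathrm O_n(\R)$, let
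$H_\mu(g)=\prod_jt_j^{\rho_j+\mu_j}$. Writing $w$ for the long Weyl element,
one sets
\[
\W_\mu(g)=\int_{\mathrm U_n(\R)}H_\mu(wug)\overline{\psi(u)}\,du,\qquad
\psi(u)=e^{2\pi i(u_{1,2}+\dots+u_{n-1,n})},
\]
first for $\ree\mu_1>\dots>\ree\mu_n$, and then for all $\mu$ by holomorphic
continuation. We need the following basic properties (see \cite{Jac67} and
\cite[Chapter 5]{Gol06}). The function $\W_\mu$ is smooth, it is invariant
under the center when $\sum_j\mu_j=0$, and it satisfies
$\W_\mu(ugk)=\psi(u)\W_\mu(g)$. Moreover, $\W_\mu$ and $H_\mu$ are
eigenfunctions of the Casimir operator with the same eigenvalue. Our result is
the following.

\begin{theorem}\label{thm:main}
Suppose that $n\geq3$ and that $\mu$ satisfies \eqref{eq:tempered} and
\eqref{eq:spaced}. For a positive diagonal matrix $t=\diag(t_1,\dots,t_n)$ put
$y_j=t_j/t_{j+1}$. If $0<\epsilon\leq1$, then
\begin{equation}\label{eq:main}
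\W_\mu(t)\ll_\epsilon T_\mu^{-\frac{n^2-3n+4}{4}}(\log T_\mu)^{1/2}
\prod_{j=1}^{n-1}y_j^{\frac{j(n-j)}2}
\left(\frac{T_\mu}{y_j}\right)^{\epsilon}e^{-2y_j/T_\mu}.
\end{equation}
\end{theorem}

This contains the main theorem of Felber and T\'oth \cite[Theorem 1.1]{FT26}.

\begin{cor}[Felber--T\'oth]\label{cor:FT}
For $n$, $\mu$ and $t$ as above and every $\epsilon>0$,
\begin{equation}\label{eq:FT}
\W_\mu(t)\ll_\epsilon T_\mu^{-\frac{3n^2-11n+14}{12}+\epsilon'}
\left(\prod_{j=1}^nt_j^{n+1-2j}\right)^{1/2-\epsilon}
\exp\left(-\frac1{T_\mu}\sum_{j=1}^{n-1}\frac{t_j}{t_{j+1}}\right).
\end{equation}
Here one can take $\epsilon'=\epsilon$ if $\epsilon\leq1/(n^2+n)$, and
$\epsilon'=(n^3-n)\epsilon/6$ in all cases.
\end{cor}

Maximizing the right-hand side of \eqref{eq:main} over the $y_j$ gives the
upper bound in
\begin{equation}\label{eq:sup}
T_\mu^{\frac{n(n-1)(n-2)}{12}}\ll\|\W_\mu\|_\infty\ll
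T_\mu^{\frac{n(n-1)(n-2)}{12}+\frac{n-2}2}(\log T_\mu)^{1/2}.
\end{equation}
The lower bound is due to Brumley and Templier \cite[Theorem 1.4]{BT20}. The gap
between the exponents is $(n-2)/2$. It was $(4n-7)/6$ in \cite{FT26}, and
quadratic in $n$ in the earlier work of Blomer, Harcos and Maga
\cite[Theorem 1]{BHM20}. For $n=3$ our exponent is already known, since
\cite[Lemma 2]{BHM19} gives $\|\W_\mu\|_\infty\ll T_\mu\log T_\mu$.

In \cite{FT26} the two quantities $\epsilon$ and $\epsilon'$ of \eqref{eq:FT}
are denoted by the same letter. This has to be read in the usual way, with
$\epsilon$ small or with $\epsilon'=O_n(\epsilon)$, and the proof given there
yields the second reading. Indeed, $\epsilon=\epsilon'=1/2$ would give
$\|\W_\mu\|_\infty\ll T_\mu^{-1/6}$, against \eqref{eq:sup}.
Corollary~\ref{cor:FT} covers both readings.

The arguments of \cite{BHM20} and \cite{FT26} start from Stade's recursion from
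$\mathrm{GL}_{n-2}$ to $\mathrm{GL}_n$, and they need uniform bounds for
$K$-Bessel functions through the transition range. Felber and T\'oth split the
recursion by the Cauchy--Schwarz inequality. They treat one factor with Stade's
$L^2$ formula for $\mathrm{GL}_{n-2}$, and the other by an induction on
multiple Bessel integrals. Of these tools we keep only the $L^2$ formula, and we
apply it to $\W_\mu$ itself. The Casimir equation then turns the resulting
integral bound into a pointwise one.

The idea of using Stade's formula for an upper bound is taken from \cite{FT26}.
Before that, it was applied to $\W_\mu$ itself in \cite{BT20} to obtain the
lower bound. The interpretation of the Casimir equation as the Schr\"odinger
equation of the Toda lattice goes back to Kostant \cite{Kos79}. The remaining
devices are classical. The Fej\'er kernel is used as in the proof of the
Wiener--Ikehara theorem. Absorbing an eigenvalue by an exponential in a spare
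variable is folklore. The decay comes from a comparison argument of
Phragm\'en--Lindel\"of type, with a weight of the kind familiar from Agmon's
estimates \cite{Agm82}.

\section{Bounds on integrals of Whittaker functions}\label{sec:integrals}

The aim of this section is to bound the $L^2$ mass of $\W_\mu$ in a thin slab.
We abbreviate $T=T_\mu$ and $N=n(n-1)/2$. Decreasing $c$ if necessary, we assume
that $c\leq1/n$. For $x\in\R^n$ let $t_j=e^{x_j}$ and $y_j=e^{x_j-x_{j+1}}$, so
that
\[
e^{\rho\cdot x}=\prod_{j=1}^nt_j^{(n+1-2j)/2}=\prod_{j=1}^{n-1}y_j^{j(n-j)/2}.
\]
Define
\begin{gather*}
F(x)=e^{-\rho\cdot x}\,\W_\mu(\diag(t_1,\dots,t_n)),\qquad f(x)=|F(x)|^2,\\
\ell(x)=\sum_{j=1}^{n-1}(x_j-x_n)-N\log T=\sum_{j=1}^{n-1}j\log\frac{y_j}T.
\end{gather*}
These functions are invariant under translation by multiples of $(1,\dots,1)$.
Let $X$ be the hyperplane $x_n=0$, with the measure $dx=dx_1\cdots dx_{n-1}$.

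In this notation, Stade's formula (\cite[Theorem 1.1]{Sta02}; see
\cite[Section 2.3]{BHM20} for the present normalization) says that under
\eqref{eq:tempered}, and for $\ree s$ sufficiently large,
\begin{equation}\label{eq:Stade}
Z(s):=\int_Xf(x)e^{s\ell(x)}\,dx
=\frac{2^{1-n}}{T^{Ns}}\,\frac{\Gamma_\R(s)^n}{\Gamma_\R(ns)}
\prod_{j\neq k}\frac{\Gamma_\R(s+\mu_j-\mu_k)}{\Gamma_\R(1+\mu_j-\mu_k)},
\end{equation}
where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

Positivity extends this to $\ree s>0$. The part of the integral with
$\ell\geq0$ converges for all $s$ and is entire. The part with $\ell<0$ is the
Laplace transform of a nonnegative measure on $(0,\infty)$, and by
\eqref{eq:Stade} it continues holomorphically to $\ree s>0$. Landau's theorem
\cite[Chapter II, Theorem 5b]{Wid41} states that such a transform is singular at
its abscissa of convergence, if that is finite. So the integral converges
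absolutely, and \eqref{eq:Stade} holds, whenever $\ree s>0$.

\begin{prop}\label{prop:Z}
If $\sigma>0$ and $|\tau|\leq cT/2$, then
\[
Z(\sigma+i\tau)\ll_\sigma T^{-N}(1+|\tau|)^{-(n-1)/2}.
\]
\end{prop}

\begin{proof}
Stirling's formula gives
\[
|\Gamma_\R(\sigma+iv)|\asymp_\sigma(1+|v|)^{(\sigma-1)/2}e^{-\pi|v|/4}
\qquad(v\in\R).
\]
Hence $\Gamma_\R(s)^n/\Gamma_\R(ns)\ll_\sigma(1+|\tau|)^{-(n-1)/2}$ at
$s=\sigma+i\tau$. For $j<k$ put $a=|\mu_j-\mu_k|$. By \eqref{eq:spaced}, the
numbers $a\pm\tau$ are positive and $\asymp T$. The factors $(j,k)$ and $(k,j)$
of \eqref{eq:Stade} therefore contribute together
\[
\ll_\sigma T^{\sigma-1}e^{-\pi(a+\tau)/4}e^{-\pi(a-\tau)/4}e^{\pi a/2}
=T^{\sigma-1}.
\]
There are $N$ such pairs, and $T^{-N\sigma}T^{N(\sigma-1)}=T^{-N}$.
\end{proof}

\begin{lemma}\label{lem:slab}
If $\sigma>0$ and $b\in\R$, then
\[
\int_{\{x\in X\,:\,|\ell(x)-b|\leq2n/T\}}f(x)\,dx
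\ll_\sigma e^{-\sigma b}\,T^{-N-1}\log T.
\]
\end{lemma}

\begin{proof}
Let $L=cT/2$. The Fej\'er kernel
\[
\kappa(v)=\left(\frac{\sin(Lv/2)}{Lv/2}\right)^2
=\frac1L\int_{-L}^L\left(1-\frac{|\tau|}L\right)e^{i\tau v}\,d\tau
\]
is nonnegative. For $|v|\leq2n/T$ we have $|Lv/2|\leq1/2$, so
$\kappa(v)\geq1/2$. Thus the integral in question is
\[
\ll_\sigma e^{-\sigma b}\int_Xf(x)e^{\sigma\ell(x)}\kappa(\ell(x)-b)\,dx
\leq\frac{e^{-\sigma b}}L\int_{-L}^L|Z(\sigma+i\tau)|\,d\tau.
\]
As $n\geq3$, the last integral is $\ll_\sigma T^{-N}\log T$ by
Proposition~\ref{prop:Z}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Our second tool is a differential inequality. Let
$\Delta=\sum_j\partial_j^2$ be the Euclidean Laplacian in $x\in\R^n$, and write
$y=(y_1,\dots,y_{n-1})$ and $|y|^2=\sum_jy_j^2$.

\begin{lemma}\label{lem:Toda}
On $\R^n$ we have
\begin{equation}\label{eq:sub}
\Delta f\geq(16\pi^2|y|^2-2nT^2)f.
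\end{equation}
\end{lemma}

\begin{proof}
We recall the derivation of the Toda equation in order to fix the constants. Let
the matrix units $E_{jk}$ act by differentiation on the right. A right
$\mathrm O_n(\R)$-invariant function is killed by $E_{jk}-E_{kj}$, and
$[E_{jk},E_{kj}]=E_{jj}-E_{kk}$. So the Casimir operator
$\sum_{j,k}E_{jk}E_{kj}$ acts on such a function as
\[
\sum_j(E_{jj}^2-2\rho_jE_{jj})+2\sum_{j<k}E_{jk}^2.
\]
At a diagonal point $t$, the operator $E_{jj}$ is $\partial_j$, and
$t\exp(vE_{jk})=\exp(v(t_j/t_k)E_{jk})\,t$. Hence the second sum kills $H_\mu$
there, and the eigenvalue is $\sum_j(\mu_j^2-\rho_j^2)$. On the other hand,
$E_{jk}^2\W_\mu(t)$ equals $-4\pi^2y_j^2\,\W_\mu(t)$ if $k=j+1$, and it vanishes
if $k>j+1$. Substituting $\W_\mu(t)=e^{\rho\cdot x}F(x)$, we find
\[
\Delta F=\Bigl(8\pi^2|y|^2+\sum_j\mu_j^2\Bigr)F.
\]
By \eqref{eq:tempered}, $\sum_j\mu_j^2$ is real and at least $-nT^2$. The claim
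follows from $\Delta f=2\,\ree(\overline F\Delta F)+2|\nabla F|^2$.
\end{proof}

We use \eqref{eq:sub} twice. First we drop the term with $|y|^2$ and bound $f$
by its average at scale $1/T$, which gives the power of $T$. Then we use that
term, which dominates for $|y|>nT$, to get the exponential decay. Throughout, we
put
\[
B=T^{n-2-N}\log T.
\]

\subsection{Estimation by the mean value inequality}

\begin{prop}\label{prop:mean}
If $\sigma>0$, then $f(x)\ll_\sigma Be^{-\sigma\ell(x)}$ for all $x\in\R^n$.
\end{prop}

\begin{proof}
We may assume that $x\in X$. Consider
\[
G(\xi)=f(x+\xi)\,e^{2T(\xi_1+\dots+\xi_n)}\qquad(\xi\in\R^n).
\]
Since $\sum_j\partial_jf=0$, the cross term in $\Delta G$ vanishes, and
\eqref{eq:sub} gives
\[
\Delta G(\xi)=(\Delta f+4nT^2f)(x+\xi)\,e^{2T(\xi_1+\dots+\xi_n)}\geq0.
\]
So $G$ is subharmonic, and $G(0)=f(x)$ is at most the average of $G$ over the
ball $|\xi|\leq1/T$. The exponential factor is bounded on this ball, whence
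\[
f(x)\ll T^n\int_{|\xi|\leq1/T}f(x+\xi)\,d\xi.
\]
Put $x'=x+\xi-\xi_n(1,\dots,1)\in X$. The substitution $\xi\mapsto(x',\xi_n)$
preserves measure, and $f(x+\xi)=f(x')$. On the ball we have $|\xi_n|\leq1/T$
and $|\ell(x')-\ell(x)|\leq2n/T$. Therefore
\[
f(x)\ll T^{n-1}\int_{\{x'\in X\,:\,|\ell(x')-\ell(x)|\leq2n/T\}}f(x')\,dx',
\]
and we apply Lemma~\ref{lem:slab} with $b=\ell(x)$.
\end{proof}

\subsection{Estimation by the maximum principle}

Fix $0<\epsilon\leq1$, and let
\[
h(x)=e^{-\varphi(x)},\qquad
\varphi(x)=\sum_{j=1}^{n-1}\left(2\epsilon\log\frac{y_j}T+\frac{4y_j}T\right).
\]

\begin{prop}\label{prop:max}
We have $f(x)\ll_\epsilon Bh(x)$ for all $x\in\R^n$.
\end{prop}

\begin{proof}
Take $\sigma=\epsilon/n$ in Proposition~\ref{prop:mean}. If $|y|\leq nT$, then
\[
e^{-\sigma\ell}/h=\prod_{j=1}^{n-1}(y_j/T)^{2\epsilon-j\sigma}e^{4y_j/T}\ll1,
\]
because the exponents $2\epsilon-j\sigma$ lie in $(0,2]$. Hence there is a
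constant $C=C(n,c,\epsilon)>0$ such that
\begin{equation}\label{eq:inside}
f\leq CBh\qquad\text{wherever }|y|\leq nT.
\end{equation}

Now suppose that $|y|>nT$. The function $\varphi$ is convex in $x$. As
$T\geq2$, its gradient
\[
\nabla\varphi=2\epsilon\,(1,0,\dots,0,-1)+\frac4T\bigl((y,0)-(0,y)\bigr)
\]
has length at most $3+4|y|\leq5|y|$. Thus
$\Delta h=(|\nabla\varphi|^2-\Delta\varphi)h\leq25|y|^2h$. Let also
$p(x)=\sum_{j=1}^n\cosh(3x_j)$, so that $\Delta p=9p$. Together with
\eqref{eq:sub}, this shows that
\begin{equation}\label{eq:outside}
\Delta f\geq25|y|^2f,\quad\Delta h\leq25|y|^2h,\quad\Delta p\leq25|y|^2p
\qquad\text{wherever }|y|>nT.
\end{equation}

For $\delta>0$ set $D=f-CBh-\delta p$. Since $\sigma\leq1/n$,
Proposition~\ref{prop:mean} gives
$f(x)\ll_{\mu,\epsilon}\exp(2\max_j|x_j|)$. So $D(x)\to-\infty$ as
$|x|\to\infty$, and $D$ attains its maximum on $\R^n$. Suppose that this maximum
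is positive. At a point where it is attained we have $|y|>nT$ by
\eqref{eq:inside}, and then $\Delta D\geq25|y|^2D>0$ by \eqref{eq:outside}. This
is impossible at a maximum. Hence $f\leq CBh+\delta p$ everywhere, and we let
$\delta\to0$.
\end{proof}

\subsection{Conclusion of the proof}

Proposition~\ref{prop:max} gives
$\W_\mu(t)\ll_\epsilon e^{\rho\cdot x}(Bh(x))^{1/2}$. Since
$(n-2-N)/2=-(n^2-3n+4)/4$, this is \eqref{eq:main}, and
Theorem~\ref{thm:main} is proved.

For Corollary~\ref{cor:FT}, let $\epsilon>0$ be arbitrary, and apply the theorem
with $\epsilon_0=\min(\epsilon,1)$. As $j(n-j)\epsilon\geq\epsilon_0$, we have
\[
v^{-\epsilon_0}e^{-2v}\ll_\epsilon v^{-j(n-j)\epsilon}e^{-v}\qquad(v>0).
\]
Taking $v=y_j/T$ and using $\sum_jj(n-j)=(n^3-n)/6$, we obtain \eqref{eq:FT}
with
\[
T^{-\frac{n-1}6+\frac{n^3-n}6\epsilon}(\log T)^{1/2}
\]
in place of $T^{\epsilon'}$. This quantity is always
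$\ll T^{(n^3-n)\epsilon/6}$, and it is $\ll_\epsilon T^\epsilon$ when
$\epsilon\leq1/(n^2+n)$. \qed

\begin{remark}
For $n\geq4$ the function $(1+|\tau|)^{-(n-1)/2}$ is integrable on $\R$, so the
logarithm can be omitted from Lemma~\ref{lem:slab}, \eqref{eq:main} and
\eqref{eq:sup}.
\end{remark}

\begin{remark}
The spacing condition entered only through Proposition~\ref{prop:Z}. Without it,
\eqref{eq:Stade} and Stirling's formula still show that the integral in
Lemma~\ref{lem:slab} is
\[
\ll_\sigma e^{-\sigma b}Z(\sigma)
\ll_\sigma e^{-\sigma b}\prod_{j<k}(1+|\mu_j-\mu_k|)^{-1}.
\]
Hence \eqref{eq:main} holds for every $\mu$ satisfying \eqref{eq:tempered}, if
the factor in front of the product is replaced by
$T_\mu^{(n-1)/2}\prod_{j<k}(1+|\mu_j-\mu_k|)^{-1/2}$.
\end{remark}

\end{document}
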